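\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textbf{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spa}{Spa}
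\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof that $p$-adic nearby cycles are almost coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zavyalov's theorem that the nearby cycles of an $\O^+/p$-vector bundle on an admissible formal scheme are quasi-coherent and almost coherent, including the base change statement and the cohomological bounds. The main point is that every smooth affinoid is a retract of a rational subdomain of a torus, so no \'etale coordinates are needed. We also recover the versions with integral and Zariski-constructible coefficients, and the finiteness theorem for proper rigid-analytic varieties.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Scholze \cite{Sch13} deduced the finiteness of the $\Fp$-cohomology of a smooth proper rigid-analytic variety from the almost finite generation of its $\O^+/p$-cohomology. Zavyalov \cite{Zav} found a local statement behind this: on any formal model of any rigid-analytic variety, the nearby cycles of $\O^+/p$ are almost coherent. For log smooth models, results of this type go back to Faltings \cite{Fal} and Abbes--Gros \cite{AG}.

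The proof in \cite{Zav} comes at the end of a general theory of almost coherent sheaves and needs specially chosen coordinates. Our purpose is to give a direct proof. No result of \cite{Zav} is used as an input.

\subsection{Nearby cycles of vector bundles (Sections \ref{s:alg}--\ref{s:main})}
Let $K$ be a $p$-adic perfectoid field. Let $\X$ be an admissible formal $\O_K$-scheme with generic fiber $X$ of dimension $d$ and mod-$p$ fiber $\X_0$. We have morphisms of sites
\[
X_v^\diamondsuit\xrightarrow{\ \lambda\ }X_\et\xrightarrow{\ t\ }\X_{\mathrm{Zar}},\qquad \nu=t\circ\lambda .
\]
An $\O^+/p$-vector bundle is \emph{small} if it becomes free on a finite \'etale surjective cover.

\begin{thm}[{\cite[Theorems 1.4.1 and 7.1.2]{Zav}}]\label{main}
Let $\E$ be an $\O^+/p$-vector bundle on $X_v^\diamondsuit$.
\begin{enumerate}
\item The $\O_{\X_0}$-modules $\rR^i\nu_*\E$ are quasi-coherent and almost coherent. They are almost zero for $i>2d$.
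\item If $\X$ is affine, $\rR^i\nu_*\E$ is the sheaf associated with the module $\rH^i(X_v^\diamondsuit,\E)$.
\item For \'etale $\mathfrak f\colon\Y\to\X$, the map $\mathfrak f_0^*\rR^i\nu_{\X,*}\E\to\rR^i\nu_{\Y,*}\E$ is an isomorphism.
\item If $\X$ is covered by open affines $\mathfrak U$ with $\E|_{\mathfrak U_K}$ small, then $\rR^i\nu_*\E$ is almost zero for $i>d$.
\item Some admissible blow-up of $\X$ has such a covering. Thus the bound $d$ holds on a cofinal family of models of $X$.
\end{enumerate}
\end{thm}

We list the steps of the proof, together with what they replace.
\begin{enumerate}
\item Quasi-coherence and \'etale base change follow from one computation of stalks. This replaces the strictly totally disconnected coverings of \cite[\S\S7.5, 7.7]{Zav}.
\item Quasi-coherence lets us extend local bases and add them up, which shows that every bundle is locally small. This replaces the Pr\"ufer domains and the approximation argument of \cite[\S6.6]{Zav}.
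\item On a rational subdomain of a torus, almost finite generation can be read off from the explicit perfectoid cover. Newton's method retracts such a domain onto any given smooth affinoid. This replaces the rig-\'etale charts on blow-ups, the non-noetherian form of Achinger's theorem, and the analysis of towers of finite \'etale maps in \cite[\S7.8 and Appendix D]{Zav}.
\item The general case follows by induction on the dimension, using one resolution of singularities at each stage instead of a hypercovering. All morphisms that occur are projective, so Serre's argument replaces the Almost Proper Mapping Theorem and its foundations.
\item For the bound $d$ we follow \cite[\S7.10]{Zav}, whose use of perfectoidization was inspired by Guo \cite{Guo}. A trace replaces almost faithfully flat descent.
\end{enumerate}

Almost purity, resolution of singularities and perfectoidization are inputs here, as they are in \cite{Zav}. To pass between the $v$-site and the \'etale site we quote a theorem of Heuer \cite{Heu}. It is reproved in \cite{Zav}, and we do not count its omission as a simplification.

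Several of our tools are old. The computation on the torus descends from Tate and Faltings, and our treatment of rational subdomains adapts \cite[Lemmas 4.5 and 5.5]{Sch13}. The retraction is a weak form of Kiehl's tubular neighborhood theorem \cite{KiDR}, which Shao \cite{Shao} has applied to $\O^+/p$-cohomology for a different purpose, near a boundary divisor. Almost versions of the projective finiteness theorem appear in \cite[\S2.8]{AG}. Our contribution is the use of the retraction to avoid coordinates, and the arguments for the first two steps.

\subsection{Other coefficients and applications (Section \ref{s:other})}
The companion results \cite[Theorems 1.4.5, 1.4.4, 1.1.1 and 1.1.2]{Zav} follow quickly. Here we largely follow the ideas of \cite{Zav}; the Frobenius argument for Theorem \ref{proper} goes back to \cite{Fal,Sch13}.

\begin{thm}\label{integral}
Theorem \ref{main} holds for $\O^+$-vector bundles $\E$ on $X_v^\diamondsuit$, with $\X$ in place of $\X_0$. Here quasi-coherence and associated sheaves are meant in the $p$-adically completed sense, and $\E$ is called small if $\E/p$ is.
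\end{thm}

\begin{thm}\label{zc}
Let $\F$ be a complex of \'etale $\Fp$-sheaves on $X$ with Zariski-constructible cohomology in degrees $[r,s]$. Then $\R t_*(\F\otimes\O^+/p)\simeq\R\nu_*(\F\otimes\O^+/p)$. The cohomology sheaves of this complex are quasi-coherent, almost coherent, and almost zero outside $[r,s+d]$. They satisfy parts (2) and (3) of Theorem \ref{main}.
\end{thm}

\begin{thm}\label{proper}
Let $\F$ be as in Theorem \ref{zc}.
\begin{enumerate}
\item Suppose that $K$ is algebraically closed and $X$ is proper. Then $\rH^i(X,\F)$ is finite, $\rH^i(X,\F\otimes\O^+/p)$ is almost finitely generated, both vanish for $i>s+2d$, and $\rH^i(X,\F)\otimes\O_K/p\to\rH^i(X,\F\otimes\O^+/p)$ is an almost isomorphism.
\item For a proper morphism $\mathfrak f\colon\X\to\Y$ of admissible formal schemes with generic fiber $f$, the map $\R\nu_{\Y,*}(\R f_*\F\otimes\O^+/p)\to\R\mathfrak f_{0,*}\R\nu_{\X,*}(\F\otimes\O^+/p)$ is an almost isomorphism.
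\end{enumerate}
\end{thm}

\subsection{Notation}
We write $\m$ for the maximal ideal of $\O_K$ and $C$ for a completed algebraic closure of $K$. A module $M$ is \emph{almost finite} (that is, almost finitely generated) if, for each $\e\in\m$, the submodule $\e M$ lies in a finitely generated submodule. Admissible formal schemes are flat and topologically finitely presented, in particular quasi-compact.

A \emph{bundle} is an $\O^+/p$-vector bundle, and its pullbacks are denoted by the same letter. Cohomology of adic spaces is \'etale unless indicated otherwise. We view the polydisc $\D^n$ as the rational subdomain $\{|T_l-1|\le|p|\}$ of the affinoid torus $\T^n$.

\section{Almost commutative algebra}\label{s:alg}
In this section, $A$ is an $\O_K$-algebra topologically of finite type.

\subsection{Almost finite modules}
By a lemma of Kiehl, every ideal of $A$ is almost finite (\cite[Satz 5.1]{KiF}, \cite[Lemma 6.4/5]{Bos}). Since $\m^2=\m$, almost finite modules are stable under extensions. So submodules of finite $A$-modules are almost finite, and hence so are submodules of almost finite modules. Thus almost finite $A$-modules form a Serre subcategory, and they are the same as almost finitely presented or almost coherent modules. We use this freely in exact sequences and spectral sequences.

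\begin{lemma}\label{rings}
Let $Y$ be finite over the generic fiber of $\Spf A$. An $\O^+(Y)/p$-module is almost finite over $\O^+(Y)$ if and only if it is almost finite over $A$.
\end{lemma}
\begin{proof}
It suffices to show that $\O^+(Y)/p$ is almost finite over $A$. Nilpotent functions lie in $p\O^+(Y)$, so we may assume that $Y$ is reduced. Then $\O^+(Y)$ is bounded in the finite $A[1/p]$-module $\O(Y)$ \cite[Theorem 6.2.4/1]{BGR}, so it lies in a finite $A$-module.
\end{proof}

For a cohomology group of an affinoid $X$, the words ``almost finite'' therefore refer indifferently to $\O^+(X)$ or to the ring of any affine model.

\subsection{Projective schemes}
A quasi-coherent sheaf $F$ on an $A/p$-scheme of finite type is \emph{almost coherent} if its sections over the members of an affine covering are almost finite. As $F$ is the filtered union of its quasi-coherent subsheaves of finite type, this says that each $\e F$, for $\e\in\m$, lies in such a subsheaf $F_\e$.

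\begin{lemma}\label{serre}
If $P$ is projective over $A/p$ and $F$ is quasi-coherent and almost coherent, then $\rH^i(P,F)$ is almost finite over $A$.
\end{lemma}
\begin{proof}
We may take $P=\mathbf P^N_{A/p}$. We use descending induction on $i$, the case $i>N$ being trivial. Choose a surjection $G=\O(-n)^{\oplus r}\to F_\e$. Its kernel is almost coherent and $\rH^i(P,G)$ is finite, so $\rH^i(P,F_\e)$ is almost finite by induction. Multiplication by $\e$ on $\rH^i(P,F)$ factors through this module, and $\e\in\m$ was arbitrary.
\end{proof}

\section{$\O^+/p$-modules}\label{s:mod}
The goal of this section is to prove base change and local smallness.

\subsection{Recollection}
We use the following facts.
\begin{enumerate}[label=\textbf{(R\arabic*)},ref=(R\arabic*)]
\item\label{heuer} On a rigid space, $\R\lambda_*(\O^+/p)=\O^+/p$, and pullback is an equivalence from bundles on $X_\et$ to bundles on $X_v^\diamondsuit$ \cite[Proposition 1.3]{Heu}. So we may work with \'etale bundles and their \'etale cohomology.
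\item\label{stalk} Let $\xi\colon S=\Spa(L,L^+)\to X$ be a geometric point, with $L$ a completed algebraic closure of the residue field. Then $(\O^+/p)_\xi=L^+/p$. For $f\colon Y\to X$ quasi-compact and quasi-separated, $(\rR^if_*\G)_\xi=\rH^i(Y\times_XS,\G)$ \cite[Proposition 2.6.1]{Hub}. Comparing stalks shows that $\O^+/p$ is compatible with inverse image along finite maps and pro-\'etale maps, and that $\R f_*(\O^+/p)=f_*\Fp\otimes\O^+/p$ for finite $f$.
\item\label{limits} On quasi-compact quasi-separated spaces, cohomology commutes with filtered colimits of sheaves and takes cofiltered limits of spaces to colimits (\cite[\S\S2.3, 2.4]{Hub}, \cite[Proposition 14.9]{Sch17}). Such a rigid space of dimension $d$ over $C$ has cohomological dimension at most $2d$ for torsion sheaves \cite[Corollary 2.8.3]{Hub}.
\item\label{purity} For $S$ affinoid perfectoid, $\O^+(S)/p\to\R\Gamma(S,\O^+/p)$ is an almost isomorphism. If $S'\to S$ is finite \'etale and surjective, then $S'$ is affinoid perfectoid and $\O^+(S')$ is almost finite \'etale over $\O^+(S)$. In particular, the trace is almost surjective \cite[Theorem 7.9 and Proposition 7.13]{Sch12}.
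\end{enumerate}

\subsection{Base change}
\begin{lemma}\label{bc}
Let $\X=\Spf A$. Let $\G$ be a bundle on $X$, or $\F\otimes\O^+/p$ for a Zariski-constructible sheaf $\F$.
\begin{enumerate}
\item If $\Spf B\to\Spf A$ is \'etale with generic fiber $f\colon Y\to X$, then $\rH^i(X,\G)\otimes_AB\to\rH^i(Y,\G)$ is an isomorphism.
\item The map $\rH^i(X,\G)\otimes_{\O_K}\O_C\to\rH^i(X_C,\G)$ is an almost isomorphism. If $\rH^i(X_C,\G)$ is almost finite or almost zero, then so is $\rH^i(X,\G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lazard's theorem, the flat $A/p$-module $B/p$ is a filtered colimit of finite free modules. So tensoring with it commutes with $\rH^i(X,-)$, and it suffices to show that
\[
\G\otimes_{A/p}B/p\to\R f_*f^{-1}\G
\]
is an isomorphism. We check this at a geometric point $S=\Spa(L,L^+)$. The pullback of $\G$ to $S$ is finite free. By \ref{stalk}, we must therefore show that
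\begin{equation}\label{eq:stalk}
B\otimes_AL^+/p\simeq\R\Gamma(Y\times_XS,\O^+/p).
\end{equation}

The reduction $V=L^+/L^{\circ\circ}$ of $L^+/p$ is a valuation ring with algebraically closed fraction field. An affine \'etale $V$-scheme is normal, so it is a finite disjoint union of integral schemes. Each of these is birational to $\Spec V$, hence open in it by Zariski's Main Theorem, hence a principal open. \'Etale algebras lift uniquely along nil ideals, so $B\widehat\otimes_AL^+\simeq\prod_jL^+[1/g_j]$ for finitely many $g_j\in L^+\smallsetminus L^{\circ\circ}$. Thus $Y\times_XS=\coprod_j\Spa(L,L^+[1/g_j])$. These spaces are strictly local, and \eqref{eq:stalk} follows.

(2) Apply the same argument to $X_{K'}\to X$ for a finite extension $K'/K$. The map on stalks is now $\O_{K'}\otimes_{\O_K}L^+/p\to\prod_{K'\to L}L^+/p$. It is an almost isomorphism because $\O_{K'}$ is almost finite \'etale over $\O_K$. The colimit over $K'$ gives the first claim.

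Put $M=\rH^i(X,\G)$. If $M\otimes\O_C$ is almost finite and $\e\in\m$, then $\e M\otimes\O_C\subset M'\otimes\O_C$ for a finitely generated $M'\subset M$. Faithful flatness gives $\e M\subset M'$. In the almost zero case, take $M'=0$.
\end{proof}

\subsection{Bundles are locally small}
\begin{lemma}\label{small}
Let $\E$ be a bundle on $X$. Every $x\in X$ has an open neighborhood on which $\E$ is small.
\end{lemma}
\begin{proof}
The bundle is free, say of rank $r$, on an \'etale neighborhood of $x$. Locally, an \'etale map is an open immersion followed by a finite \'etale map \cite[Lemma 2.2.8]{Hub}, and the latter is dominated by a torsor under a finite group. So we may assume that $X$ is affinoid and that we have a finite \'etale $G$-torsor $f\colon V\to X$, a point $v$ over $x$, and a rational neighborhood
\[
W=\{|a_1|,\dots,|a_s|\le|a_0|\}\subset V
\]
of $v$ on which $\E$ is free. Here $a_0,\dots,a_s$ generate the unit ideal.

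\emph{Step 1. After shrinking $X$, there is $g\in\O^+(V)$ with $v\in\{|g|=1\}\subset W$.}
Among the coefficients of $\prod_{\sigma\in G}\sum_l\sigma(a_l)z^l\in\O(X)[z]$, let $c$ be one of largest value at $x$. Shrink $X$ to the rational subset on which $c$ is largest. By Gauss's lemma, $|c|=\prod_\sigma\max_l|\sigma(a_l)|\neq0$ at every point of $V$. For each $\sigma$, choose $l(\sigma)$ maximizing $|\sigma(a_l)(v)|$, with $l(1)=0$. Then $g=c^{-1}\prod_\sigma\sigma(a_{l(\sigma)})$ has the required property.

\emph{Step 2. A basis along the whole fiber.}
For $w\in f^{-1}(x)=Gv$, put $\q_w=\{b\in\O^+(V):|b(w)|<1\}$. These primes lie over a single prime of $\O^+(X)$, and $\O^+(V)$ is integral over $\O^+(X)$. So the distinct ones $\q_1,\dots,\q_k$ are pairwise incomparable. Multiply a suitable conjugate of $g$ by an element of $\bigcap_{j\ne i}\q_j\smallsetminus\q_i$. We obtain $g_i\in\bigcap_{j\ne i}\q_j\smallsetminus\q_i$ such that $\E$ is free on $V_i=\{|g_i|=1\}$.

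Lemma \ref{bc}(1), applied to a model of $V$ whose ring contains $g_i$, gives $\E(V_i)=\E(V)[1/g_i]$. Hence some $e_i\in\E(V)^r$ is a basis on $V_i$. Put $e=\sum_ig_ie_i$. If $\q_w=\q_i$, then $g_i$ is a unit at $w$ and the other $g_j$ are not, so $e$ is a basis at $w$ by Nakayama's lemma. Therefore $e$ is a basis on an open set containing $f^{-1}(x)$. Since $f$ is closed, this set contains the preimage of a neighborhood of $x$.
\end{proof}

\begin{cor}\label{blowup}
Some admissible blow-up of $\X$ is covered by open affines $\mathfrak U$ with $\E|_{\mathfrak U_K}$ small.
\end{cor}
\begin{proof}
By Raynaud's theorem, a finite covering of $X$ by quasi-compact opens comes from an open covering of an admissible blow-up \cite[Lemma 8.4/5]{Bos}. Apply this to a covering given by Lemma \ref{small}, and refine by affines.
\end{proof}

\section{Almost coherence of nearby cycles}\label{s:main}
In this section we prove Theorem \ref{main}. Until Section \ref{ss:proof}, we assume that $K=C$.

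\subsection{Rational subdomains of a torus}
For $0\le m\le\infty$, put $R_m=C\langle T_1^{\pm1/p^m},\dots,T_n^{\pm1/p^m}\rangle$. Fix an isomorphism $a\mapsto\zeta^a$ from $\Z[1/p]/\Z$ to $\mu_{p^\infty}(C)$. The tower $\Spa R_m\to\T^n$ has Galois group $\Delta=\Z_p^n$, whose generators act by $\gamma_l(T^a)=\zeta^{a_l}T^a$.

For an affinoid $X$ over $\T^n$, let $X_\infty$ be the limit, as a diamond, of the pullback of this tower. By \ref{limits}, the Hochschild--Serre spectral sequences at the finite levels give
\begin{equation}\label{eq:hs}
\rH^i_{\mathrm{cont}}\bigl(\Delta,\rH^j(X_\infty,\E)\bigr)\Rightarrow\rH^{i+j}(X,\E).
\end{equation}
The continuous cohomology of a discrete $p$-torsion $\Delta$-module is computed by the Koszul complex of the operators $\gamma_l-1$, which lies in degrees $[0,n]$.

\begin{prop}\label{torus}
For a rational subdomain $U\subset\T^n$, the modules $\rH^i(U,\O^+/p)$ are almost finite.
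\end{prop}
\begin{proof}
Let $B_m$ be the ring of functions on the preimage of $U$ in $\Spa R_m$. We use the description of rational subsets in \cite[Theorem 6.3 and Lemma 6.4]{Sch12}. It says that $B_\infty$ is perfectoid, and that there are $g_0,\dots,g_s\in R_\infty^\circ$, with compatible $p$-power roots and with $g_s=\pi\in\O_C\smallsetminus\{0\}$, such that
\begin{equation}\label{eq:rat}
\m B_\infty^\circ\ \subset\ \text{the closure of }R_\infty^\circ\bigl[u_1^{1/p^\infty},\dots,u_s^{1/p^\infty}\bigr]\ \subset\ B_\infty^\circ,\qquad u_j=g_j/g_0 .
\end{equation}
By \ref{purity} and \eqref{eq:hs}, it suffices to show that $\rH^i_{\mathrm{cont}}(\Delta,B_\infty^\circ/p)$ is almost finite over $B_0^\circ$.

\emph{Step 1. A filtration of $B_\infty^\circ$.}
For $m<\infty$, put $\Lambda_m=(\Z[1/p]\cap[0,p^{-m}))^n$. Rational localization commutes with base change, so $B_\infty=B_m\widehat\otimes_{R_m}R_\infty=\widehat\bigoplus_{a\in\Lambda_m}B_mT^a$. As $B_m$ is reduced, $B_m^\circ$ is bounded. Hence
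\[
D_m=\widehat\bigoplus_{a\in\Lambda_m}B_m^\circ\,T^a
\]
is an open $\Delta$-stable subring of $B_\infty^\circ$ containing $R_\infty^\circ$. These subrings increase with $m$, and their union is $B_\infty^\circ$. Indeed, truncating the expansion of $b\in B_\infty^\circ$ gives $b=b'+b''$ with $b'\in B_m$ for some $m$ and $b''\in D_0$, and then $b'$ is power-bounded.

\emph{Step 2. For each $\e\in\m$, there is $m$ with $\e B_\infty^\circ\subset D_m$.}
Choose $\delta=p^{-k}$ with $\e\in\pi^{s\delta}\m$, and then $m$ with $u_1^\delta,\dots,u_s^\delta\in D_m$. For $a\in\Z[1/p]$ with $0\le a<\delta$, we have
\[
\pi^\delta u_j^a=u_s^\delta\,g_0^{\delta-a}g_j^a\in D_m .
\]
So $\pi^{s\delta}$ multiplies every monomial $u_1^{a_1}\cdots u_s^{a_s}$ into $D_m$. Since $D_m$ is closed, the claim follows from \eqref{eq:rat}.

\emph{Step 3. Conclusion.}
By Step 2, multiplication by $\e$ on $\rH^i_{\mathrm{cont}}(\Delta,B_\infty^\circ/p)$ factors through
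\[
\rH^i_{\mathrm{cont}}(\Delta,D_m/p)=\bigoplus_{a\in\Lambda_m}\rH^i_{\mathrm{cont}}\bigl(\Delta,(B_m^\circ/p)T^a\bigr).
\]
It suffices to show that this sum is almost finite for each $m$. Every summand is almost finite, by Lemma \ref{rings} and the Koszul complex. The element $\gamma_l^{p^m}$ acts trivially on cohomology, and acts on $(B_m^\circ/p)T^a$ by the scalar $\zeta^{p^ma_l}$. So $\zeta^{p^ma_l}-1$ kills the summand of index $a$, for every $l$. Finally, $|\omega-1|$ tends to $1$ as the order of $\omega\in\mu_{p^\infty}$ grows. Thus any given element of $\m$ kills all but finitely many summands.
\end{proof}

\subsection{Smooth affinoids}
\begin{lemma}\label{newton}
Let $X\subset\D^n$ be a smooth closed subvariety. There are a rational subdomain $U\subset\D^n$ containing $X$ and a morphism $r\colon U\to X$ with $r|_X=\mathrm{id}$.
\end{lemma}
\begin{proof}
Let $I=(f_1,\dots,f_s)\subset C\langle x_1,\dots,x_n\rangle$ be the ideal of $X$. By smoothness, $d\colon I/I^2\to\Omega^1_{\D^n}|_X$ has a left inverse. Let $h_l\in I$ lift the image of $dx_l$ under it. Then
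\[
f_j\equiv\sum_l\frac{\partial f_j}{\partial x_l}\,h_l\pmod{I^2}.
\]
Write $|f|=\max_j|f_j|$ and $|h|=\max_l|h_l|$. By Taylor's formula, there is $c\ge1$ such that, for all $z\in\D^n(C)$,
\[
|h(z)|\le c|f(z)|,\qquad\text{and}\qquad|f(z-h(z))|\le c|f(z)|^2\ \text{ if }|h(z)|\le1 .
\]
Choose $\rho\in|C^\times|$ with $c\rho<1$, and put $U=\{|f|\le\rho\}$. Then $\Phi(z)=z-h(z)$ maps $U$ to itself and is the identity on $X$. Both $|f\circ\Phi^k|$ and $|\Phi^{k+1}-\Phi^k|$ are at most $(c\rho)^{2^k}$ on $U$. The reduced affinoid algebra $\O(U)$ is complete for the supremum norm. So the $\Phi^k$ converge to a morphism $r\colon U\to\D^n$ with $f\circ r=0$ and $r|_X=\mathrm{id}$.
\end{proof}

\begin{cor}\label{smooth}
If $X$ is a smooth affinoid and $\E$ is small, then $\rH^i(X,\E)$ is almost finite.
\end{cor}
\begin{proof}
Embed $X$ in some $\D^n$ and take $U$ and $r$ as in Lemma \ref{newton}. Then $U$ is rational in $\T^n$. The restriction map $\rH^i(U,\O^+/p)\to\rH^i(X,\O^+/p)$ is $\O^+(U)$-linear, and it is surjective because $r^*$ is a section. So Proposition \ref{torus} settles the case of a free $\E$.

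In general, use the \v Cech spectral sequence of a finite \'etale cover $V\to X$ trivializing $\E$. The spaces $V\times_X\dots\times_XV$ are smooth affinoids, finite over $X$, on which $\E$ is free. By Lemma \ref{rings}, all terms on the first page are almost finite.
\end{proof}

\subsection{General affinoids}
\begin{lemma}\label{glue}
Let $Y$ be projective over an affinoid $X$, and let $\E$ be a bundle on $Y$. Suppose that all $\rH^i(W,\E)$ are almost finite whenever $W\subset Y$ is an open affinoid with $\E|_W$ small. Then all $\rH^i(Y,\E)$ are almost finite over $\O^+(X)$.
\end{lemma}
\begin{proof}
Let $\Spf A$ be a model of $X$. The closure of $Y$ in a projective space over $A$ gives an admissible model of $Y$. Let $\Y$ be a blow-up of it as in Corollary \ref{blowup}, so that $\Y_0$ is projective over $A/p$. The sheaves $\rR^jt_*\E$ on $\Y_0$ are quasi-coherent by Lemma \ref{bc}(1), and almost coherent by hypothesis. Apply Lemma \ref{serre} and the Leray spectral sequence.
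\end{proof}

\begin{prop}\label{finite}
For any bundle $\E$ on any affinoid $X$, the modules $\rH^i(X,\E)$ are almost finite.
\end{prop}
\begin{proof}
We use induction on $d=\dim X$, starting from the empty space. We may assume that $X$ is reduced. By resolution of singularities \cite[Theorems 1.2.1 and 5.2.2]{TemR}, there are a projective $\pi\colon Y\to X$ with $Y$ smooth and a Zariski-closed $Z\subset X$ with the following properties: $\pi$ is an isomorphism over $U=X\smallsetminus Z$, and both $Z$ and $Z'=\pi^{-1}(Z)$ have dimension less than $d$.

Let $j\colon U\to X$ and $j'\colon U\to Y$ be the inclusions. A geometric point $\Spa(L,L^+)\to X$ lands entirely in $U$ or entirely in $Z$. So \ref{stalk} gives $\R\pi_*j'_!(\E|_U)=j_!(\E|_U)$. Hence the two restriction maps
\[
\R\Gamma(X,\E)\to\R\Gamma(Z,\E),\qquad\R\Gamma(Y,\E)\to\R\Gamma(Z',\E)
\]
have isomorphic cones. The cohomology of $Y$ is almost finite by Corollary \ref{smooth} and Lemma \ref{glue}. That of $Z$ and $Z'$ is almost finite by induction and Lemma \ref{glue}.
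\end{proof}

\subsection{Cohomological bound}
\begin{prop}\label{bound}
If $\E$ is a small bundle on an affinoid $X$ of dimension $d$, then $\rH^i(X,\E)$ is almost zero for $i>d$.
\end{prop}
\begin{proof}
Noether normalization gives a finite map $X\to\D^d\subset\T^d$. By \eqref{eq:hs}, it suffices to show that $\rH^j(X_\infty,\E)$ is almost zero for $j>0$.

An integral algebra over an integral perfectoid ring has an initial map to an integral perfectoid ring \cite[Theorem 10.11]{BS}. Let $P$ be the ring obtained in this way from the $\O^+(\D^d_\infty)$-algebra $\O^+(\D^d_\infty)\otimes_{\O^+(\D^d)}\O^+(X)$. Let $P^+$ be the integral closure of its image in $P[1/p]$. Then $\Spa(P[1/p],P^+)$ is affinoid perfectoid, and $\O^+(S)$ is integral perfectoid for every affinoid perfectoid $S$ \cite[Lemmas 3.20 and 3.21]{BMS}. So the universal property of $P$ says that $\Spa(P[1/p],P^+)$ represents $X_\infty$.

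Let $f\colon V\to X_\infty$ be a finite \'etale cover trivializing $\E$. By \ref{purity}, each $\e\in\m$ is the trace of some $b\in\O^+(V)$. The composite
\[
\E\to f_*f^{-1}\E\xrightarrow{\ b\ }f_*f^{-1}\E\xrightarrow{\ \mathrm{tr}\ }\E
\]
is multiplication by $\e$. On $\rH^j$ it factors through $\rH^j(V,\E)$, which is almost zero by \ref{purity}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}
Let $K$ be arbitrary again. By \ref{heuer}, $\rR^i\nu_*\E$ is the sheafification of $\mathfrak U\mapsto\rH^i(\mathfrak U_K,\E)$. So Lemma \ref{bc}(1) gives (2), (3) and quasi-coherence. The rest of (1) and part (4) now concern the modules $\rH^i(\mathfrak U_K,\E)$ for affine $\mathfrak U$. By Lemma \ref{bc}(2), they can be checked over $C$, where they follow from Proposition \ref{finite}, \ref{limits} and Proposition \ref{bound}. Part (5) is Corollary \ref{blowup}, applied to every model. \qed

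\section{Other coefficients and applications}\label{s:other}

\subsection{Proof of Theorem \ref{integral}}
We write $[M/p]$ for the cone of $p$ on a complex $M$.

\begin{lemma}\label{nak}
Let $A$ be topologically of finite type over $\O_K$, and let $M$ be a derived $p$-complete complex of $A$-modules. If $\rH^i([M/p])$ is almost finite or almost zero, then so is $N=\rH^i(M)$.
\end{lemma}
\begin{proof}
Take $\e\in\m$ with $|p|<|\e|$. Since $N/p$ embeds in $\rH^i([M/p])$, there is a map $A^r\to N$ whose cokernel $Q$ satisfies $\e Q\subset pQ$. In the almost zero case we take $r=0$. The module $\e Q$ is derived complete and equal to $(p/\e)\e Q$. So it vanishes by the derived Nakayama lemma.
\end{proof}

We may assume that $\X=\Spf A$, since (5) is Corollary \ref{blowup} for $\E/p$. On an affinoid perfectoid, the $v$-cohomology of $\O^+$ is complete in degree $0$ and almost zero in higher degrees \cite[Theorem 8.7 and Proposition 8.8]{Sch17}. So $M=\R\Gamma(X_v^\diamondsuit,\E)$ is a limit of derived complete complexes, and is derived complete. By Lemma \ref{nak} and Theorem \ref{main}, its cohomology is almost finite and obeys the stated bounds.

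An almost finite $A$-module $N$ is $p$-adically complete. Indeed, a finite submodule containing $pN$ is open, carries its own $p$-adic topology, and is complete \cite[Proposition 7.3/8]{Bos}. So for $\Spf B\to\Spf A$ \'etale with generic fiber $Y$, both sides of $M\otimes_AB\to\R\Gamma(Y_v^\diamondsuit,\E)$ have complete cohomology. This map is an isomorphism modulo $p$ by Lemma \ref{bc}(1), so it is an isomorphism. As $B$ is flat over $A$, we get $\rH^i(Y_v^\diamondsuit,\E)=\rH^i(M)\otimes_AB=\rH^i(M)\widehat\otimes_AB$. This gives quasi-coherence, (2) and (3). \qed

\subsection{Proof of Theorem \ref{zc}}
A sheaf is \emph{overconvergent} if its specialization maps are bijective. Zariski-constructible sheaves have this property.

\begin{lemma}\label{vet}
If $\F$ is an overconvergent \'etale $\Fp$-sheaf with finite stalks, then $\F\otimes\O^+/p\to\R\lambda_*(\lambda^{-1}\F\otimes\O^+/p)$ is an isomorphism.
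\end{lemma}
\begin{proof}
Both sides are exact in $\F$, \'etale local on $X$, and compatible with filtered colimits. Fix a geometric point $\xi$. After replacing $X$ by an affinoid \'etale neighborhood, choose a map $\Fp^r\to\F$ that is bijective at $\xi$, and hence at all its generalizations. By quasi-compactness, a section of its kernel or cokernel over an affinoid \'etale $X$-space vanishes above an open neighborhood of $\xi$ in $X$. So the kernel and cokernel are filtered unions of sheaves that vanish near $\xi$, and they do not contribute to either stalk. This reduces us to $\F=\Fp^r$, which is \ref{heuer}.
\end{proof}

By truncation and Lemmas \ref{vet} and \ref{bc}, we may assume that $X$ is a reduced affinoid over $C$ and that $\F$ is a sheaf. It remains to prove the following for all $i$:
\[
P_i(\F):\qquad\rH^i(X,\F\otimes\O^+/p)\text{ is almost finite, and is almost zero if }i>d .
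\]
We use induction on $d$. Choose a Zariski-closed $Z$ of dimension less than $d$ whose complement $j\colon U\to X$ is smooth, with $\F|_U$ a local system. By induction, the groups attached to Zariski-constructible sheaves on $Z$ are almost finite, and almost zero in degrees $\ge d$. So $P_i(\F')$ is equivalent to $P_i(j_!j^{-1}\F')$ for every Zariski-constructible $\F'$.

We prove $P_i(j_!\mathbf L)$ for all local systems $\mathbf L$ on $U$ by descending induction on $i$, starting from \ref{limits}. In characteristic $0$, a finite \'etale cover of a dense Zariski-open subset of a normal rigid space extends to a finite cover of the whole space \cite[Theorem 1.6]{Han}. Applying this to the normalization of $X$, we extend a cover trivializing $\mathbf L$ to a finite map $g\colon X'\to X$. The trace gives an exact sequence of local systems
\[
0\to\mathbf L'\to j^{-1}g_*\Fp^r\to\mathbf L\to0 .
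\]
By \ref{stalk}, Propositions \ref{finite} and \ref{bound} for $X'$ give $P_i(g_*\Fp^r)$, and hence $P_i(j_!j^{-1}g_*\Fp^r)$. Together with $P_{i+1}(j_!\mathbf L')$, this implies $P_i(j_!\mathbf L)$. \qed

\subsection{Proof of Theorem \ref{proper}}
We may assume that $\F$ is a sheaf.

\emph{Step 1. Almost finiteness in (1).}
The vanishing is \ref{limits}. The model $\X$ is proper \cite[Corollaries 4.4 and 4.5]{TemP}. Polynomial rings over $\O_C/p$ are coherent, so finitely presented sheaves on $\X_0$ have finitely generated cohomology \cite[Theorem 2.9$'$]{KiP}. The proof of Lemma \ref{serre} therefore applies to $\X_0$, with $G$ any finitely presented sheaf surjecting onto $F_\e$. By Theorem \ref{zc} and the Leray spectral sequence, $\rH^i(X,\F\otimes\O^+/p)$ is almost finite.

\emph{Step 2. The comparison in (1).}
Choose $\varpi\in C^\flat$ with $|\varpi^\sharp|=|p|$, so that $\O^{\flat+}/\varpi=\O^+/p$ on $X_v^\diamondsuit$. Let $M$ be the derived $\varpi$-completion of $\R\Gamma(X_v^\diamondsuit,\F\otimes\O^{\flat+})$. The Frobenius $\varphi$ acts bijectively on $H=\rH^i(M)$. Lemma \ref{nak} holds equally for $(\O_{C^\flat},\varpi)$, so $H$ is almost finite by Step 1 and Lemma \ref{vet}.

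On each of the sheaves $\O^{\flat+}/\varpi^k$, $\O^{\flat+}$ and $\O^\flat$, the map $\varphi-1$ is surjective with kernel $\Fp$. The \'etale and $v$-cohomology of $\F$ agree \cite[Propositions 14.7 and 14.8]{Sch17}. So $\R\Gamma(X,\F)$ is the fiber of $\varphi-1$ on $M$. It is also the fiber of $\varphi-1$ on $M[1/\varpi]$, because $\varphi-1$ is invertible on the cone $\R\Gamma(X_v^\diamondsuit,\F\otimes\O^\flat/\O^{\flat+})$ of $M\to M[1/\varpi]$.

By Lang's theorem, $\varphi-1$ is surjective on the finite-dimensional space $H[1/\varpi]$, and its kernel is an $\Fp$-form of that space. Thus $\rH^i(X,\F)$ is finite, and $\rH^i(X,\F)\otimes\O_{C^\flat}\to H$ is injective with torsion cokernel $Q$. Being almost finite and torsion, $Q$ is killed by some $\varpi^N$. Since $\varphi$ is bijective on $Q$, it is killed by every $\varpi^{N/p^k}$. Hence $\R\Gamma(X,\F)\otimes\O_{C^\flat}\to M$ is an almost isomorphism. Reducing modulo $\varpi$ proves (1).

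\emph{Step 3. Part (2).}
Let $S=\Spa(L,L^+)$ be a geometric point of $\Y_K$. Put $S^\circ=\Spa(L,\O_L)$, and let $j\colon X_{S^\circ}\to X_S$ be the inclusion. By \ref{stalk}, the stalk of $\R j_*j^{-1}\G$ at a geometric point is the stalk of $\G$ at one of its generalizations. So restriction along $j$ preserves the cohomology of $\F$, and almost preserves that of $\F\otimes\O^+/p$.

Now apply (1) over $L$. We find that the sheaves $\rR^if_*\F$ are overconvergent with finite stalks, and that $\R f_*\F\otimes\O^+/p\to\R f_*(\F\otimes\O^+/p)$ is an almost isomorphism on stalks. Applying $\R t_{\Y,*}$ and Lemma \ref{vet} gives (2). \qed

\end{document}
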